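\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\begin{document}

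\title{Stochastic derivative-free optimization of weakly convex functions: Optimal sample complexity and the price of non-smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many noisy function values are needed, in total, to find an $\eps$-stationary point of a non-smooth weakly convex function of $n$ variables. For independent Gaussian noise and unit problem constants, the answer is $\Theta(n^2\eps^{-8})$ when $n\ge\eps^{-9/2}$, with no logarithmic gap. The lower bound applies to every adaptive randomized method, and hence to stochastic direct-search and trust-region methods with any sampling rule. Smooth functions require only $O(n^2\eps^{-6})$ samples, and common random numbers only $O(n\eps^{-4})$. Non-smoothness thus has a polynomial cost under independent noise, a cost which is absent with stochastic gradients.

In lower dimension, down to $n$ of order $\eps^{-2}\log(1/\eps)$, we prove the lower bound $\Omega(n^{22/9}\eps^{-6})$. We also show that the exponent $9/2$ is sharp. When $n$ is polynomially smaller than $\eps^{-9/2}$ and the noise is large, a new sufficient decrease method improves on the rate $n^2\eps^{-8}$ by a polynomial factor.
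\end{abstract}

\section{Introduction}

This paper is about the cost of the problem
\begin{equation}\label{eq:prob}
\min_{x\in\R^n} f(x)
\end{equation}
when $f$ is Lipschitz continuous, possibly non-smooth and non-convex, and can be observed only through values $\tilde f(x)=f(x)+\xi$, with fresh noise $\xi$ at every call. We take $f$ to be \emph{weakly convex}, meaning that $f+\frac\rho2\n{\cdot}^2$ is convex for some $\rho$. The class includes finite maxima of smooth functions and, more generally, Lipschitz convex functions of smooth maps. For this class one can get close to an approximate Clarke stationary point at polynomial cost, which is not possible for all Lipschitz functions~\cite{KS}.

\subsection{A short review of sample complexity in derivative-free optimization}

Stochastic trust-region and direct-search methods average samples until their estimates are accurate relative to the stepsize $\delta_k$. The analyses in \cite{ADKL,CMS,SHP} use about $\delta_k^{-4}$ samples per iteration. Rinaldi, Vicente, and Zeffiro~\cite{RVZ} introduced a tail bound condition that brings this down to $\delta_k^{-2q}$ for any sufficient decrease power $q\in(1,2]$, if the noise has enough moments, and proved convergence for non-smooth functions. They pointed out that cheaper iterations may have to be paid for with more iterations, and that this trade-off was unclear in the non-smooth case. Later work studies sequential tests~\cite{DRV} and total sample counts for smooth functions~\cite{HSP}; see also the survey~\cite{DRRZ}. For non-smooth direct search, \cite{PRS} gives a bound on the number of tested points which is exponential in $n$.

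A second line of work relies on randomized smoothing \cite{FKM,NS,Sha}. On weakly convex functions the stochastic subgradient method has complexity $O(\eps^{-4})$~\cite{DD}. This is the same as in the smooth case, and it is optimal \cite{ACD,LP,Liu}. Derivative-free versions appear in \cite{KR,PK}. When a random sample can be reused at several points, the non-convex lower bound $\Omega(n\eps^{-4})$ is proved in~\cite{XY}. None of these lower bounds shows any extra cost of non-smoothness for weakly convex functions.

The work closest to ours concerns convex functions. Rajaraman and Han~\cite{RH} showed that an $\eps$-minimizer requires $\Omega(\min\{n^2\eps^{-4},n^{5/2}\eps^{-2}\})$ noisy values. Their function hides its minimizer inside a thin tube with unknown orientation. The upper bound $\tilde O(n^3\eps^{-2})$ follows from~\cite{FHLM}, and a smaller power of $n$ was reported very recently in~\cite{Cubic}.

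\subsection{The contributions of this paper}

Our main result is a lower bound on the total number of samples used by any method. With unit problem constants it reads
\[
\Omega\big(\min\{n^2\eps^{-8},\ n^{22/9}\eps^{-6}\}\big)\qquad\text{for } n\ge C\eps^{-2}\log(1/\eps).
\]
The first term is attained by a standard smoothing method. The minimax complexity is therefore $\Theta(n^2\eps^{-8})$ for $n\ge\eps^{-9/2}$. This settles the trade-off above in high dimension: no choice of sufficient decrease power, model, or sampling rule can bring the total below this value.

The hidden tube of~\cite{RH} is one ingredient of the proof, and the idea of chaining many stages comes from \cite{ACD,CDHS}. The difficulty is that a tube, once learned, can be used at all later stages, while replacing it quickly destroys weak convexity. We construct a function in which a tube of height $\kappa$ is replaced every $O(\sqrt\kappa)$ stages. We then give a short information argument that handles all tubes and stages at once.

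Our second result shows that the threshold $\eps^{-9/2}$ belongs to the problem and not to the proof. Below it, a method that learns the local shape of $f$, and reuses it over many iterations, is polynomially faster. This result is for large noise, since its bound has an additive term that does not depend on the noise. We do not determine the exact complexity below the threshold.

\subsection{Outline of the paper}

Section~\ref{s:main} states the results, and Section~\ref{s:lower} proves the lower bound. Section~\ref{s:smooth} analyzes the smoothing method. Section~\ref{s:fast} presents the method for lower dimensions, and Section~\ref{s:concl} lists open questions. Three technical proofs are placed in an appendix.

\section{The sample complexity of non-smooth stationarity}\label{s:main}

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line, and $Z,Z'$ denote independent standard Gaussian vectors.

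\subsection{The oracle and the stationarity measure}

Let $\mathcal W$ be the class of $G$-Lipschitz, $\rho$-weakly convex functions on $\R^n$ with $f(0)-\inf f\le\Delta$. A query at $x$ returns $f(x)+\xi$, where $\xi\sim\Nor(0,\sigma^2)$ is independent of the past. The Moreau envelope of $f$ is
\[
M(x)=\min_y\{f(y)+\rho\n{y-x}^2\}.
\]
If $\hat x$ attains this minimum, then $\nabla M(x)=2\rho(x-\hat x)$ lies in the Clarke subdifferential $\partial f(\hat x)$. As in~\cite{DD}, we call $x$ \emph{$\eps$-stationary} if $\n{\nabla M(x)}\le\eps$.

Let $N^*$ be the least number of queries with which some randomized method returns an $\eps$-stationary point, with probability at least $1/2$, for every $f\in\mathcal W$. The method knows all the constants and may query anywhere. Define
\[
K=\frac G\eps,\qquad T=\frac{\rho\Delta}{\eps^2},\qquad \nu=\frac{\rho\sigma}{\eps^2},
\]
and assume $K,T\ge1$. Replacing $f$ by $\rho\eps^{-2}f(\eps\,\cdot/\rho)$ gives an equivalent problem with $\rho=\eps=1$, Lipschitz constant $K$, initial gap $T$, and noise level $\nu$. All proofs use this normalization.

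\subsection{The main results}

\begin{theorem}\label{t:lower}
If $C\le T\le K^2$ and $n\ge CT\log(n(1+\nu))$, then
\[
N^*\ \ge\ c\,\nu^2\,T\,n^2\min\{K^2,\ n^{4/9}\}.
\]
\end{theorem}

\begin{theorem}\label{t:upper}
We have $N^*\le CT(\nu^2n^2K^2+nK^2)$. The same number of samples suffices for any noise with conditional mean zero and conditional variance at most $\sigma^2$.
\end{theorem}

\begin{corollary}\label{c:tight}
Under the assumptions of Theorem~\ref{t:lower}, if $n\ge(G/\eps)^{9/2}$ and $n\nu^2\ge1$, then
\[
N^*=\Theta\Big(\frac{n^2\sigma^2G^2\rho^3\Delta}{\eps^8}\Big).
\]
\end{corollary}

The next theorem shows that the power $9/2$ in the corollary cannot be lowered.

\begin{theorem}\label{t:fast}
Let $n\ge K$, $T\ge\sqrt K$, and $2\le\lambda\le K^{1/3}$, and put $\ell=\log(nT)$. Then
\[
N^*\ \le\ C\ell^4\nu^2T\Big(\frac{n^2K^2}{\lambda}+\frac{n^3\lambda^{11/2}}{K^{5/2}}\Big)+(nT)^C .
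\]
\end{theorem}

Indeed, fix $\beta>0$, let $K$ be large, and suppose $K\le n\le K^{9/2-\beta}$. Take $\lambda=K^{\min\{2\beta/13,\,1/3\}}$. Once $\nu$ exceeds a fixed power of $nT$, we obtain $N^*\le C\ell^4\nu^2Tn^2K^2/\lambda$. Such noise levels are allowed in Corollary~\ref{c:tight}, where $\nu$ is restricted from above only through its logarithm.

For very small $n$, known convex results remove the dependence on $K$ from the leading term.

\begin{proposition}\label{p:cubic}
We have $N^*\le CTn^3(\nu+K)^2$, up to a power of $\log(2+nTK(1+\nu))$.
\end{proposition}

\subsection{Comparison with existing bounds}

Set $G=\rho=\Delta=\sigma=1$, so that $K=\eps^{-1}$ and $T=\nu=\eps^{-2}$. The picture is as follows. The first two rows are standard, and they are recovered in Remark~\ref{r:smooth}.
\begin{center}
\begin{tabular}{lll}
\hline
objective & noise & samples\\
\hline
weakly convex & common random numbers & $O(n\eps^{-4})$\\
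smooth & independent & $O(n^2\eps^{-6})$\\
weakly convex, $n\ge\eps^{-9/2}$ & independent & $\Theta(n^2\eps^{-8})$\\
\hline
\end{tabular}
\end{center}
Gaussian noise satisfies the moment assumption of~\cite{RVZ} for every $q$. Theorem~\ref{t:lower} therefore bounds the total sample count of both algorithms in that paper, whatever their parameters. The table also measures the value of common random numbers: without them the bound is squared.

\section{A lower bound for stochastic non-smooth functions}\label{s:lower}

The hard function contains $L$ \emph{secrets} $v_t$, and no point is nearly stationary unless it contains the last one. The secret $v_t$ becomes visible only when a probe $a\in\R^d$ is correlated with a \emph{key} $u_t$. The key is visible only inside a \emph{tube} $\n{W_ja-b}\lesssim1/\kappa$.

A method that does not know $W_j$ must use probes of length about $1/\kappa$, and then pays about $d^2\kappa^2\nu^2$ samples per key. Learning $W_j$ costs about $d^3\nu^2/\kappa^2$ samples, and each tube serves about $\sqrt\kappa$ keys. The two costs balance when $d=\kappa^{9/2}$.

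\subsection{The hard function}

Fix positive integers $L,d,m$ and a number $\kappa\ge240$. Put $\tau=\lceil24\sqrt\kappa\rceil$ and $J=\lceil L/\tau\rceil$. The variable is $p=(x,s,z)$, where
\[
x=(x_1,\dots,x_L)\in(\R^m)^L,\qquad s\in\R,\qquad z=(a,b_0,b_1)\in(\R^d)^3 .
\]
The scalar $s$ acts as a clock. The \emph{window} of stage $t$ is the set $\{s:|s-t+1|<1/2\}$. It lies in $I_{j(t)}$, where $j(t)=\lceil t/\tau\rceil$ and $I_j=[(j-1)\tau-\frac12,\ j\tau-\frac12]$.

The hidden parameters are independent. The secrets $v_1,\dots,v_L$ are uniform on the unit sphere of $\R^m$. The keys $u_1,\dots,u_L\in\R^d$ and the matrices $W_1,\dots,W_J\in\R^{d\times d}$ have independent $\Nor(0,1/d)$ entries. Write
\[
r_t=\n{x_t-v_t},\qquad \gamma_t=(1-2r_t)_+^2,\qquad \varphi_t=(1-r_t/4)_+^2,\qquad S=\sum_{t=1}^L\gamma_t,
\]
and let $\gamma_0=1$. Fix two smooth functions $\chi,\omega:\R\to[0,1]$. The function $\chi$ equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $(-\frac12,\frac12)$. The function $\omega$ is non-decreasing, vanishes on $(-\infty,\frac14]$, and equals $1$ on $[\frac12,\infty)$. Define
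\begin{align*}
P&=\max\{s-3S,\ -s-S\}-\sum_{t=1}^{L-1}\gamma_{t+1}\varphi_t+\sum_{t=1}^L(\n{x_t}-2)_+,\\
Q&=-\eta\sum_{t=1}^L\chi(s-t+1)\Big[\arctan\ip{u_t}{a}+\omega(\ip{u_t}{a})\,\gamma_{t-1}\varphi_t\Big],\\
R_j&=\kappa\n{W_ja-b_{j\bmod2}}-\tfrac12\dist(s,I_j)^2-2\quad(1\le j\le J),\qquad R_0=8\kappa(\n z-6).
\end{align*}
The first term of $P$ equals $|s-S|-2S$. At most one summand of $Q$ is non-zero at any point. We choose the absolute constant $\eta>0$ so small that $|Q|\le1$ and the partial derivatives of $Q$ with respect to $s$ and to $\ip{u_t}{a}$ are at most $1/60$ in absolute value. Finally, let
\begin{equation}\label{eq:hard}
f=\begin{cases}P+\max\{Q,R_0,R_1,\dots,R_J\}&\text{if }\n z\le13,\\ P+R_0&\text{if }\n z>13.\end{cases}
\end{equation}

Let $\mathcal E$ be the event that $\n{W_j}\le3$ for all $j$ and $\frac34\le\n{u_t}\le2$ for all $t$. Gaussian concentration gives $\Pb(\mathcal E^c)\le3Le^{-cd}$. On $\mathcal E$ we have $R_j\le4\kappa\n z$ for $j\ge1$. Hence $R_0$ is the strictly largest piece when $\n z\ge13$, and the first formula in \eqref{eq:hard} holds everywhere.

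A piece is \emph{active} if it attains the maximum. Active pieces have value at least $-1$. So on $\mathcal E$ an active $R_j$ with $j\ge1$ satisfies
\begin{equation}\label{eq:active}
\kappa\n{W_ja-b_{j\bmod2}}\ge1+\tfrac12\dist(s,I_j)^2,\qquad \dist(s,I_j)<11\sqrt\kappa<\tau/2 .
\end{equation}
In particular, at most two tubes are active at a point, and they have consecutive indices.

\begin{lemma}\label{l:reg}
There are absolute constants $\rho_0,C_0$ such that, on $\mathcal E$, the function $f$ is $\rho_0$-weakly convex and $C_0(\kappa+\sqrt L)$-Lipschitz, and $f(0)-\inf f\le4L$.
\end{lemma}

\begin{proof}
Regard $Q$, and $P$ without its last sum, as functions of $r=(r_1,\dots,r_L)\in\R_+^L$, $s$, and $a$. Both are non-decreasing in each $r_t$. The second is a maximum of two $C^{1,1}$ functions whose Hessians are tridiagonal in $r$ with bounded entries. The first has a bounded Hessian on $\{\n z<14\}$.

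On this set, adding $C(\n r^2+s^2+\n a^2)$ makes both functions convex and keeps them non-decreasing in $r$. Convexity then survives the substitution $r_t=\n{x_t-v_t}$, and $\n r^2-\n x^2$ is affine in $x$. So $P$ and $Q$ are $C$-weakly convex there, and $P$ is so everywhere. Each $R_j$ is $1$-weakly convex, because $s^2-\dist(s,I_j)^2$ is a supremum of affine functions. Since $f=P+R_0$ on $\{\n z>13\}$, the function $f$ is $C$-weakly convex near every point, and hence on the whole space.

The function $P$ is $C\sqrt L$-Lipschitz. By \eqref{eq:active}, active pieces have gradients of norm at most $C\kappa$. Finally, $f(0)=0$ and $f\ge-3L-1$.
\end{proof}

\begin{lemma}\label{l:descent}
There is an absolute constant $c_0>0$ such that, on $\mathcal E$, $\dist(0,\partial f(p))\ge c_0$ whenever $x_L\ne v_L$.
\end{lemma}

\begin{proof}
For a weakly convex function, $f'(p;e)=\max_{g\in\partial f(p)}\ip ge$. It is thus enough to find a direction $e$ with $\n e\le C$ and $f'(p;e)\le-c$. If $\n z>13$, we move $z$ towards the origin. Assume from now on that $\n z\le13$.

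When $r_t>0$, let $e_t$ be the unit direction that moves $x_t$ towards $v_t$. Along $e_t$ no term of $P$ or $Q$ increases, and the $R_j$ are constant. Moreover:
\begin{itemize}
\item if $r_t\le3$, then $\varphi_t$ increases at rate at least $1/8$;
\item if $r_t>3$, then $\n{x_t}>2$, and $\n{x_t}$ decreases at rate at least $\frac{\n{x_t}-1}{\n{x_t}+1}\ge\frac13$.
\end{itemize}
Let $k$ be the number of indices with $r_t=0$, and let $\Sigma=S-k$. We go through four cases, assuming in each that the earlier ones do not apply.

\emph{Case 1: $\Sigma\ge1/8$.} Along the unit direction $\sum_{t:r_t>0}\sqrt{\gamma_t/\Sigma}\,e_t$, the sum $S$ increases at rate $4\sqrt\Sigma\ge1$. Hence $f'\le-1$.

\emph{Case 2: $r_t>0=r_{t+1}$ for some $t<L$.} Then $\gamma_{t+1}=1$, and the two items above give $f'(p;e_t)\le-1/8$.

In the remaining cases $r_t=0$ exactly for $t\le k$, and $k<L$ and $|S-k|<1/8$.

\emph{Case 3: $|s-k|>1/4$.} Move $s$ towards $S$ at unit speed, and move $z$ with velocity $-z$. Then $P'=-1$, and $Q'\le(1+26)/60<1/2$. Also $R_0'\le0$. For an active $R_j$ with $j\ge1$, inequality \eqref{eq:active} gives
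\[
R_j'\le\dist(s,I_j)-\kappa\n{W_ja-b_{j\bmod2}}\le0.
\]
Hence $f'\le-1/2$.

\emph{Case 4: $|s-k|\le1/4$.} Let $t=k+1$ and $y=\ip{u_t}a$, so that $|y|\le26$ and $r_t>0$. Since $\gamma_{t-1}=1$, we have $Q=-\eta[\arctan y+\omega(y)\varphi_t]$. Define $z^\circ$ by $a^\circ=u_t/\n{u_t}$ and $b^\circ_{j\bmod2}=W_ja^\circ$ for the active tubes $j$, with any remaining block equal to zero. Then $\n{z^\circ}<5$.

Every active $R_j$, including $R_0$, is convex in $z$, is at least $-1$ at $z$, and is at most $-2$ at $z^\circ$. Its derivative along $z^\circ-z$ is therefore at most $-1$. There are three possibilities.
\begin{itemize}
\item If $y\le1/2$, use the direction $z^\circ-z$. Then $y$ increases at rate $\n{u_t}-y\ge1/4$, so $Q'\le-c$, while $P'=0$.
\item If $y>1/2$ and $r_t\le3$, use $e_t+(z^\circ-z)/500$. Then $P'\le0$ and $Q'\le-\eta/8+28\eta/500\le-\eta/16$.
\item If $y>1/2$ and $r_t>3$, use $e_t$, along which $f'\le-1/3$.\qedhere
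\end{itemize}
\end{proof}

\subsection{Information analysis}

Fix a deterministic method that makes $N$ queries $p^1,\dots,p^N$ to \eqref{eq:hard} and returns $p^{N+1}$. It observes $Y_i=f(p^i)+\xi_i$ with $\xi_i\sim\Nor(0,\bar\nu^2)$. Superscripts also label the components of $p^i$. Probabilities are taken over the noise and the hidden parameters, and we do not condition on $\mathcal E$.

Call query $i$ \emph{close} to tube $j$ if $\n{z^i}\le13$ and $\n{W_ja^i-b^i_{j\bmod2}}\le3/\kappa$. If $s^i\in I_j$ and the query is not close to $j$, then $R_j>1$ or $\n{z^i}>13$. In both cases $Q$ has no influence on $f(p^i)$.

For each tube we record the directions in which it has been located. Let $V_j^0=\{0\}$. Put $V_j^i=V_j^{i-1}+\R a^i$ if query $i$ is close to $j$ and $\dist(a^i,V_j^{i-1})>15/\kappa$. Otherwise put $V_j^i=V_j^{i-1}$. Then
\begin{equation}\label{eq:near}
\text{query $i$ is close to $j$}\quad\Longrightarrow\quad\dist(a^i,V_j^i)\le15/\kappa .
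\end{equation}
Let $k_j=\dim V_j^N$. The first lemma shows that these dimensions stay small.

\begin{lemma}\label{l:tubes}
If $d\ge3$ and $N\le e^{d/4}$, then $\displaystyle\sum_j\E k_j\le\frac{169\kappa^2N}{d^2\bar\nu^2}+\frac{2J}d$.
\end{lemma}

\begin{proof}
Condition on the keys and the secrets. For fixed $p$, the value $f(p)$ is a $13\kappa$-Lipschitz function of $W=(W_1,\dots,W_J)$ in the Frobenius norm. The gradient of the log-likelihood of $Y=(Y_1,\dots,Y_N)$ with respect to $W$ is, almost everywhere, $\bar\nu^{-2}\sum_i\xi_i\nabla_Wf(p^i)$. This is a sum of martingale differences, so its mean square is at most $169\kappa^2N/\bar\nu^2$.

For $\mu=\Nor(0,I/d)$, the logarithmic Sobolev inequality~\cite{BGL} states that
\[
\KL(\pi\,\|\,\mu)\le\tfrac1{2d}\,\E_\pi\n{\nabla\log(d\pi/d\mu)}^2 .
\]
Apply it to the posterior law of $W$ and average over $Y$, as in~\cite{ALPC}. This bounds the mutual information:
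\begin{equation}\label{eq:mi}
I(W;Y)\le\frac{169\kappa^2N}{2d\bar\nu^2}.
\end{equation}

Next, fix any sequence of queries and draw $W$ independently of it. If $k_j\ge k$, then there are $k$ queries close to $j$, each of whose probes is at distance more than $15/\kappa$ from the span of the earlier ones. Fix $k$ indices whose probes have this distance property. Given the images under $W_j$ of the earlier probes, the image of the next probe is Gaussian with covariance $\varsigma^2I/d$ for some $\varsigma>15/\kappa$. Bounding its density by its maximum, we see that it lies in a given ball of radius $3/\kappa$ with probability at most $(\sqrt e/5)^d\le e^{-d}$.

Hence $\Pb(k_j\ge k)\le N^ke^{-dk}\le e^{-3dk/4}$, and so $\E e^{dk_j/2}\le2$. The $W_j$ are independent, so $\E\exp(\frac d2\sum_jk_j)\le2^J$ under the product of the laws of $W$ and $Y$. Under their joint law, the Donsker--Varadhan inequality gives $\frac d2\sum_j\E k_j\le I(W;Y)+J\log2$. The claim follows from \eqref{eq:mi}.
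\end{proof}

Let $\Pi_t$ be the orthogonal projection onto $V^N_{j(t)}$. This subspace is chosen adaptively, but it still captures only a small part of the key.

\begin{lemma}\label{l:keys}
We have $\displaystyle\sum_t\E\n{\Pi_tu_t}^2\le\frac{2\min\{\tau,L\}}d\sum_j\E k_j+\frac{225N}{d^2\kappa^2\bar\nu^2}$.
\end{lemma}

\begin{proof}
Condition on $W$ and the secrets. Then $V_j^i$ is a function of $Y_1,\dots,Y_{i-1}$. Almost everywhere, $\nabla_{u_t}f(p^i)=\beta_{it}a^i$ with $|\beta_{it}|\le1$. Moreover, $\beta_{it}=0$ unless $s^i$ is in the window of $t$ and the query is close to $j(t)$. The windows are disjoint, so $\sum_t\beta_{it}^2\le1$.

For fixed $Y$ the projection $\Pi_t$ is fixed. Gaussian integration by parts in $u_t$ against the likelihood, followed by integration over the other variables, gives
\[
d\,\E\n{\Pi_tu_t}^2=\E k_{j(t)}+\bar\nu^{-2}\sum_i\E\big[\xi_i\beta_{it}\ip{\Pi_tu_t}{a^i}\big].
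\]
Write $a^i=a^i_\parallel+a^i_\perp$, where $a^i_\parallel$ is the projection onto $V^i_{j(t)}$. Since $V^i_{j(t)}\subset V^N_{j(t)}$, we have $\ip{\Pi_tu_t}{a^i_\parallel}=\ip{u_t}{a^i_\parallel}$. This quantity and $\beta_{it}$ are determined by the hidden parameters and the first $i-1$ observations. The parallel components therefore contribute zero to the expectation.

With $X_t=\bar\nu^{-2}\sum_i\xi_i\beta_{it}a^i_\perp$, we are left with
\[
d\,\E\n{\Pi_tu_t}^2=\E k_{j(t)}+\E\ip{\Pi_tu_t}{X_t}\le\E k_{j(t)}+\frac d2\E\n{\Pi_tu_t}^2+\frac1{2d}\E\n{X_t}^2 .
\]
By \eqref{eq:near} and the orthogonality of martingale differences, $\sum_t\E\n{X_t}^2\le225N/(\kappa^2\bar\nu^2)$. Each tube serves at most $\min\{\tau,L\}$ keys, so summing over $t$ proves the lemma.
\end{proof}

Say that a query $i\le N$ \emph{opens} stage $t$ if $s^i$ is in the window of $t$, the query is close to $j(t)$, and $\ip{u_t}{a^i}>1/4$.

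\begin{lemma}\label{l:secrets}
The probability that some stage is never opened and yet $\n{x_L^{N+1}-v_L}<1/2$ is at most $(N+1)L^2e^{-3m/8}$.
\end{lemma}

\begin{proof}
Fix $t$. Define $f^{(t)}$ from $f$ by replacing $\gamma_l$ with $0$ for all $l\ge t$ and deleting the term $\omega(\ip{u_t}a)\gamma_{t-1}\varphi_t$ from $Q$. This function does not depend on $v_t,\dots,v_L$. Call a point a \emph{hit} if $r_l<1/2$ for some $l\ge t$. Then $f$ and $f^{(t)}$ agree at every query that is not a hit and does not open stage $t$.

Run the method on $f$ and on $f^{(t)}$ with the same noise. Suppose the run on $f$ never opens $t$ and one of its $N+1$ points is a hit. Then the two runs produce the same points up to and including the first hit.

In the run on $f^{(t)}$, all points are independent of $v_t,\dots,v_L$. For fixed $x_l$, the condition $r_l<1/2$ confines $v_l$ to a spherical cap of angular radius $\pi/6$, which has measure at most $e^{-3m/8}$. A union bound over the points, over $l$, and over $t$ completes the proof.
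\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $\eps_0=\frac12\min\{c_0,\rho_0\}$. Take
\[
L=\lfloor c_1T\rfloor,\qquad d=\lfloor n/7\rfloor,\qquad \kappa=\min\{c_1K,\,d^{2/9}\},\qquad m=\lceil C_1\log(n(1+\nu))\rceil,
\]
with $c_1$ small and $C_1$ large. If the constant $C$ in the theorem is large enough, then $L\ge1$, $\kappa\ge240$, $Lm+1+3d\le n$, and $\Pb(\mathcal E)\ge0.9$. We extend $f$ to $\R^n$ by ignoring the unused coordinates.

On $\mathcal E$, Lemma~\ref{l:reg} and the assumption $T\le K^2$ show that $\bar f=\rho_0\eps_0^{-2}f(\eps_0\,\cdot/\rho_0)$ is $1$-weakly convex and $K$-Lipschitz, with initial gap at most $T$. Noise of level $\nu$ on $\bar f$ is noise of level $\bar\nu=\eps_0^2\nu/\rho_0$ on $f$. A $1$-stationary point of $\bar f$ corresponds to a point within distance $\eps_0/(2\rho_0)\le1/4$ of some $\hat p$ with $\dist(0,\partial f(\hat p))\le\eps_0$. By Lemma~\ref{l:descent}, success on $\mathcal E$ therefore implies $\n{x_L^{N+1}-v_L}<1/2$.

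Suppose that $N\le c_2Ld^2\kappa^2\bar\nu^2$ with $c_2$ small. Then $N\le n^4\nu^2\le e^{d/4}$, and the bound in Lemma~\ref{l:secrets} is at most $0.1$. Combine Lemmas~\ref{l:tubes} and~\ref{l:keys}, using $\tau\le25\sqrt\kappa$, $\kappa^{9/2}\le d$, and $\min\{\tau,L\}J\le2L$. We get
\[
\frac1L\sum_t\E\n{\Pi_tu_t}^2\le\frac{C\kappa^{5/2}N}{Ld^3\bar\nu^2}+\frac8{d^2}+\frac{225N}{Ld^2\kappa^2\bar\nu^2}\le Cc_2+\frac8{d^2}.
\]
If $\mathcal E$ holds and stage $t$ is opened, then \eqref{eq:near} gives $\frac14<13\n{\Pi_tu_t}+30/\kappa$, so $\n{\Pi_tu_t}>1/104$. By Markov's inequality, the probability that $\mathcal E$ holds and all stages are opened is at most $0.1$.

Thus, for every deterministic method, the probability that $\mathcal E$ holds and the method succeeds is at most $0.2$. The same is true for randomized methods, by conditioning on their seed. A method that succeeds with probability $1/2$ on the whole class would make this probability at least $0.45$. Hence $N^*>c_2Ld^2\kappa^2\bar\nu^2$, which is the stated bound.
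\end{proof}

\section{A simple smoothing method for stochastic non-smooth functions}\label{s:smooth}

The matching upper bound is a routine combination of \cite{DD} and \cite{NS,Sha}; see also \cite{KR,PK}. We include it because the dependence on every parameter matters here.

For a symmetric matrix $D\succ0$, let $f_D(x)=\E f(x+DZ)$. This function is smooth and $1$-weakly convex. For $h>0$, the estimator
\begin{equation}\label{eq:est}
g=\frac{\tilde f(x+hZ)-\tilde f(x-hZ)}{2h}\,Z\quad\text{satisfies}\quad \E g=\nabla f_{hI}(x),\quad \E\n g^2\le CnK^2+\frac{n\nu^2}{h^2}.
\end{equation}
To see the second bound, note that the noiseless difference quotient is an odd $K$-Lipschitz function of $Z$. By Gaussian concentration its fourth moment is at most $CK^4$, and the Cauchy--Schwarz inequality applies.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Take $h=1/(80K\sqrt n)$, so that $|f_{hI}-f|\le1/80$. Let $V$ be the bound in \eqref{eq:est}. Starting from $0$, perform $\lceil400TV\rceil$ steps $x^+=x-\alpha g$ with $\alpha=1/(20V)$. Return the starting point of a uniformly chosen step.

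Let $r=\n{\hat x-x}$. Since $f+\n{\cdot-x}^2$ is $1$-strongly convex, $f(\hat x)-f(x)\le-\frac32r^2$. Hence
\[
\ip{\nabla f_{hI}(x)}{\hat x-x}\le f_{hI}(\hat x)-f_{hI}(x)+\tfrac12r^2\le-r^2+\tfrac1{40}.
\]
We also have $M(x^+)\le f(\hat x)+\n{\hat x-x^+}^2$. Taking conditional expectations gives
\[
\n{\nabla M(x)}^2=4r^2\le\tfrac2\alpha\big(M(x)-\E M(x^+)\big)+\tfrac1{10}+2\alpha V .
\]
Summing over the steps and using $M(0)-\inf M\le T$, we find that the output satisfies $\E\n{\nabla M}^2\le3/10$. Markov's inequality completes the proof.
\end{proof}

\begin{remark}\label{r:smooth}
If $\nabla f$ is $1$-Lipschitz, then $|f_{hI}-f|\le nh^2/2$. We may then take $h=c/\sqrt n$, and $CT(\nu^2n^2+nK^2)$ samples suffice. If instead both values in \eqref{eq:est} come from the same $K$-Lipschitz sample function with mean $f$, the term containing $\nu$ disappears, and $CTnK^2$ samples suffice.
\end{remark}

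\section{A sufficient decrease method below the critical dimension}\label{s:fast}

Write $F_w=f+\n{\cdot-w}^2$, which is $1$-strongly convex. If $w$ is not $1$-stationary, then $r=\n{\hat w-w}>1/2$ and $F_w(\hat w)\le f(w)-r^2/2$. By convexity, the segment from $w$ to $\hat w$ contains a point $x^\circ$ with
\begin{equation}\label{eq:comp}
\n{x^\circ-w}=\tfrac12,\qquad F_w(x^\circ)\le f(w)-\tfrac18 .
\end{equation}

Both methods of this section use the same test for a trial point $y$. They estimate $f(w)-F_w(y)$ to within $1/100$ and accept $y$ if the estimate is at least $1/20$. With $C(1+\nu^2)\log(2nT)$ samples per test, all tests have this accuracy with probability $0.99$. An accepted point satisfies $f(w)-F_w(y)\ge1/25$, and a rejected one satisfies $f(w)-F_w(y)<3/50$.

\begin{proof}[Proof of Proposition~\ref{p:cubic}]
Consider a convex function with values in $[0,1]$ on a Euclidean ball, observed with subgaussian noise. By \cite[Theorem 2]{FHLM}, there is a method whose regret after $N$ queries is at most $n^{3/2}\sqrt N\,\mathrm{polylog}(n,N,1/\delta)$ with probability $1-\delta$.

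Apply it to $F_w$ on the ball of radius $1/2$ around $w$, after shifting by a rough estimate of $f(w)$ and dividing by $C(K+\nu)$. After $\tilde O(n^3(K+\nu)^2)$ queries, the average of the query points is $1/100$-optimal with high probability. Use it as the trial point and stop at the first rejection. At most $25T$ points are accepted, and by \eqref{eq:comp} a rejection occurs only at a $1$-stationary point.
\end{proof}

\subsection{The scheme}

From now on we assume the hypotheses of Theorem~\ref{t:fast}. We write $\poly$ for quantities bounded by $(nT)^C$, and we set
\[
H=K/\lambda\ge4,\qquad a_0=\frac1{\lambda\sqrt n},\qquad \gamma=\frac1{11\sqrt\lambda}.
\]
Smoothing with $a_0Z$ changes $f$ by at most $H$. The method works in \emph{epochs} of about $\sqrt H$ iterations. Each epoch first learns the shape of $f$ at height $H$ above its local minimum. This is cheap, because the signal there is large. The shape is then used to suppress the noise in all iterations of the epoch.

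In describing an epoch, we translate so that it starts at $0$, with $f(0)=0$. Put $F=F_0$ and $F^*=\min F$. The unknown additive constants play no role in the algorithm. For $b\in\R^n$ and a square matrix $A$, define
\[
\cL(b,A)=\E F(b+AZ+a_0Z')+H\n A_F^2,\qquad \cG(b,A)=\cL(b,A)-\frac Hn\log|\det(\sqrt nA)| .
\]
The function $\cL$ is convex, and $\cG$ depends on $A$ only through $AA^\top$.

\begin{lemma}\label{l:geom}
With $Cn^3\lambda^3\nu^2/H^2+\poly$ samples one can compute $b$ and a symmetric $A\succ0$ such that $\n b\le K$ and $\n A_F\le1$, and such that with probability at least $0.99$,
\begin{equation}\label{eq:good}
\cG(b,A)\le\min\cG+H/\lambda .
\end{equation}
\end{lemma}

The proof is in the appendix. Let $D=(A^2+a_0^2I)^{1/2}$ and $h=c_3/(H\ell)$, where $c_3$ is a small constant. At the current point $w$, define the convex functions
\begin{align*}
\phi(y)&=\E F_w\big((1-h)y+h(b+DZ)\big),\\
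V(x)&=\frac nH\Big(\E F\Big(\frac{x+b+DZ}2\Big)-F^*\Big)+n\ell\n{x-w}^2 .
\end{align*}
Let $\pi_\theta$ be the probability density proportional to $e^{-V(x)-\ip\theta x}$. Put $m=\lceil C_4\lambda K^2\ell^2\rceil$ and $\alpha=C_3n\ell/m$. The constants $C_3$ and $C_4$ are large and are chosen in this order. Starting from $\theta_0=0$, perform for $t=1,\dots,m$ the steps
\begin{equation}\label{eq:inner}
\begin{aligned}
&\zeta_t\sim\Nor\big(0,(1-\tfrac{t-1}m)\gamma^2D^{-2}\big),\qquad x_t\sim\pi_{\theta_{t-1}+\zeta_t},\qquad y_t=\tfrac1t(x_1+\dots+x_t),\\
&\theta_t=\theta_{t-1}+\alpha\nabla\phi(y_t)+\xi_t,\qquad \xi_t\sim\Nor(0,\gamma^2D^{-2}/m).
\end{aligned}
\end{equation}
The trial point is $y=(1-h)y_m+hb$. Here $\xi_t$ is the error of the gradient estimate, and $\zeta_t$ simulates the errors still to come. The latter device is the random playout of~\cite{RSS}, and the averaging is that of~\cite{Cut}.

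\begin{lemma}\label{l:simul}
Procedure \eqref{eq:inner} can be simulated, up to total variation error $10^{-10}/T$, with $C\ell^4\nu^2n^2K^2/\lambda+\poly$ samples.
\end{lemma}

This is also proved in the appendix. The complete method is Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{\texttt{Sufficient decrease method with a learned shape}}\label{alg:main}
\begin{enumerate}
\item[1] \textbf{Initialization.} Let $w$ be the starting point.
\item[2] \textbf{For} each of $\lceil2500T/\sqrt H\rceil$ epochs, with the origin moved to the current $w$:
\item[3] \quad Compute $(b,A)$ by Lemma~\ref{l:geom}, and estimate $F(0)-F(b)$ to within $1/100$.
\item[4] \quad \textbf{If} the estimate is at least $\sqrt H$, set $w=b$ and declare the epoch idle.
\item[5] \quad \textbf{Repeat} $\lceil\sqrt H\rceil$ times: record $w$, and, unless the epoch is idle, do Steps 6--7.
\item[6] \qquad Compute $y$ by \eqref{eq:inner}. Set $w=y$ if $y$ passes the sufficient decrease test.
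\item[7] \qquad Declare the epoch idle if $\n w>\sqrt H$.
\item[8] \textbf{Return} one of the recorded points, chosen uniformly at random.
\end{enumerate}
\end{algorithm}

\subsection{Complexity analysis}

We analyze the ideal algorithm, in which \eqref{eq:inner} is exact and all tests have the stated accuracy. The key fact is that the epigraph of $F$ is narrow in the directions of the gradient noise. The proof uses the Hermite expansion, in the manner of the classical $K$-convexity estimates~\cite{Pis}.

\begin{lemma}\label{l:width}
Assume \eqref{eq:good}, and let $U(x)=\frac1H\big(F(\frac{x+b}2)-F^*\big)+\frac12\n{x-w}^2$. Then
\[
\E\max_x\big\{\gamma\ip{D^{-1}Z}{x-w}-nU(x)\big\}\le n .
\]
\end{lemma}

\begin{proof}
The maximizer is $x(Z)=\nabla\Upsilon(\gamma D^{-1}Z)$, where $\Upsilon$ is the convex conjugate of $nU$ and has a Lipschitz gradient. Put
\[
u=\E U(x(Z)),\qquad \bar x=\E x(Z),\qquad B=\E[x(Z)Z^\top].
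\]
Integration by parts gives $B=PD^{-1}$ with $P=\gamma\,\E\nabla^2\Upsilon(\gamma D^{-1}Z)\succeq0$. Hence $Q=D^{-1}B$ is positive semidefinite, and the expectation in the lemma equals $\gamma\tr Q-nu$. Bessel's inequality gives $\n B_F^2\le\E\n{x(Z)-w}^2\le2u$, so $\n Q_F^2\le2un\lambda^2$.

Let $r=\lambda^{-1/2}$ and $x_r(Z)=\E[x(rZ+\sqrt{1-r^2}Z')\mid Z]$. This operation multiplies the Hermite component of degree $i$ by $r^i$. Therefore $x_r=\bar x+rBZ+e$, where $e$ is orthogonal to all affine functions of $Z$ and $\E\n e^2\le2r^4u$. By Jensen's inequality, $\E F(\frac{x_r+b}2)\le F^*+Hu$.

Put $b'=(\bar x+b)/2$ and $B'=rB/2$, so that $\frac{x_r+b}2=b'+B'Z+e/2$. Dropping $e$ does not increase the mean of the quadratic part of $F$. It increases the mean of $f$ by at most $Kr^2\sqrt{u/2}=H\sqrt{u/2}$. Adding $a_0Z'$ costs at most $H+1$, and $H\n{B'}_F^2\le Hu/2$. Altogether,
\[
\cL(b',B')\le F^*+3H(1+u).
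\]

Now let $s=1/\lambda$ and $t=sr/2$. The matrices $A$ and $D$ commute, and $A\preceq D$. Hence
\[
\det(I+sA^{-1}B')=\det(I+tP^{1/2}D^{-1}A^{-1}P^{1/2})\ge\det(I+tP^{1/2}D^{-2}P^{1/2})=\det(I+tQ).
\]
Compare $(b,A)$ with the convex combination $(b+sb',A+sB')/(1+s)$. By \eqref{eq:good}, the convexity of $\cL$, and the bound $\cL\ge F^*$,
\[
-Hs\le3Hs(1+u)+H\log(1+s)-\frac Hn\log\det(I+tQ).
\]
It follows that $t\tr Q-\frac{t^2}2\n Q_F^2\le\log\det(I+tQ)\le5ns(1+u)$. Thus $\tr Q\le11n\sqrt\lambda\,(1+u)$, and so $\gamma\tr Q-nu\le n$.
\end{proof}

We recall some standard facts~\cite{BGL}. A density whose potential is $\mu$-strongly convex has Poincar\'e constant at most $1/\mu$ and covariance at most $I/\mu$. Its mean square distance from its mode is at most $n/\mu$. The densities $\pi_\theta$ are of this kind, with $\mu=2n\ell$.

\begin{lemma}\label{l:inner}
Assume that \eqref{eq:good} holds, the epoch is not idle, and $w$ is not $1$-stationary. Then the trial point satisfies $\E F_w(y)\le f(w)-1/10$.
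\end{lemma}

\begin{proof}
\emph{Step 1: the relevant points lie at height $O(H\ell)$.} Since $\n A_F\le1$, we have $\det(\sqrt nA)\le1$, and so $\cL(b,A)\le\cG(b,A)$. Comparing $(b,A)$ with $(\arg\min F,\,a_0I)$ in \eqref{eq:good} gives
\[
F(b)\le\E F(b+DZ)\le F^*+CH\ell .
\]
The point $b$ was rejected in Step 4 of the algorithm, so $F(b)\ge-H$ and hence $F^*\ge-CH\ell$. Strong convexity then gives $\n b^2\le CH\ell$. We also know that $\n w\le\sqrt H$ and $f(w)\le0$.

Let $x^\circ$ be as in \eqref{eq:comp}. It follows that $F(x^\circ)\le CH$, that $F_w(x^\circ)\ge-CH\ell$, and that $\E F_w(b+DZ)\le CH\ell$. By convexity, and for $c_3$ small enough,
\begin{equation}\label{eq:levels}
\phi(x^\circ)\le F_w(x^\circ)+\tfrac1{100},\qquad \E V(x^\circ+a_0Z)\le Cn\ell .
\end{equation}

\emph{Step 2: a regret bound.} Define
\[
\Psi(\theta)=\log\int e^{-V(x)-\ip\theta{x-w}}\,dx,\qquad \Phi_t(\theta)=\E\Psi\big(\theta+\gamma\sqrt{1-t/m}\,D^{-1}Z\big).
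\]
Then $\nabla^2\Phi_t\preceq I/(2n)$. The mean of $x_t$ given the first $t-1$ rounds is $\bar x_t=w-\nabla\Phi_{t-1}(\theta_{t-1})$. Write $g_t=\nabla\phi(y_t)$. Averaging over $\xi_t$ turns $\Phi_t$ into $\Phi_{t-1}$, so
\begin{align*}
\E\Phi_t(\theta_t)&=\E\Phi_{t-1}(\theta_{t-1}+\alpha g_t)\\
&\le\E\Big[\Phi_{t-1}(\theta_{t-1})-\alpha\ip{g_t}{\bar x_t-w}+\frac{\alpha^2\n{g_t}^2}{4n}\Big].
\end{align*}
Since $V\ge nU+\frac n2\n{\cdot-w}^2$, Lemma~\ref{l:width} gives $\Phi_0(0)\le n+\frac n2\log(2\pi/n)$. The Gibbs variational principle with the test density $\Nor(x^\circ,a_0^2I)$, together with \eqref{eq:levels}, gives
\[
\Phi_m(\theta)=\Psi(\theta)\ge-Cn\ell-\ip\theta{x^\circ-w}+\tfrac n2\log(2\pi/n)-n\log\lambda .
\]
Summing over $t$ and using $\E\theta_m=\alpha\sum_t\E g_t$, we obtain
\begin{equation}\label{eq:regret}
\sum_t\E\ip{g_t}{\bar x_t-x^\circ}\le\frac{C_2n\ell}\alpha+\frac\alpha{4n}\sum_t\E\n{g_t}^2 ,
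\end{equation}
where $C_2$ does not depend on $C_3$ or $C_4$. We fix $C_3=400C_2$.

\emph{Step 3: the gradients are bounded.} We have $\n{g_t}\le CK+2\n{y_t-w}$ and $\n{\nabla V(w)}\le CnK$. The vector $\xi_1+\dots+\xi_{t-1}+\zeta_t$ has $L^2$ norm at most $\gamma\lambda n$. The mode of $\pi_\theta$ is within $\n{\theta+\nabla V(w)}/(2n\ell)$ of $w$. So the numbers $d_t=\max_{s\le t}\n{x_s-w}_{L^2}$ satisfy
\[
d_t\le CK+\frac{C_3}m\sum_{s<t}d_s .
\]
The discrete Gr\"onwall inequality gives $d_t\le CK$. Hence $\E\n{g_t}^2\le CK^2$.

\emph{Step 4: replacing $\bar x_t$ by $x_t$.} Condition on the first $t-1$ rounds. Let $\psi$ be a smooth Lipschitz function of $x_t$. The gradient of $\E[\psi\mid\zeta_t]$ with respect to $\zeta_t$ is $-\Cov(\psi,x_t\mid\zeta_t)$, whose squared norm is at most $\Var(\psi\mid\zeta_t)/(2n)$. The covariance of $\zeta_t$ is at most $\lambda nI$. The Gaussian Poincar\'e inequality and the law of total variance therefore give
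\[
\Var\psi\le(1+\tfrac\lambda2)\,\E\Var(\psi\mid\zeta_t)\le\tfrac\lambda n\,\E\n{\nabla\psi}^2 .
\]
Integration by parts and Bessel's inequality show that $\n{\nabla^2\phi}_F\le K/(ha_0)+2\sqrt n\le CK^2\ell\sqrt n$. Apply the variance bound to each coordinate of $g_t$ and of $x_t$, and note that $y_t$ depends on $x_t$ through $x_t/t$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sampling}
\E\ip{g_t}{x_t-\bar x_t}\le\frac{\lambda}{t\sqrt n}\sup\n{\nabla^2\phi}_F\le\frac{C\lambda K^2\ell}t .
\end{equation}

\emph{Step 5: conclusion.} Since $(t-1)(y_t-y_{t-1})=x_t-y_t$, convexity gives
\[
t\phi(y_t)-(t-1)\phi(y_{t-1})-\phi(x^\circ)\le\ip{g_t}{x_t-x^\circ}.
\]
Sum over $t$ and use \eqref{eq:regret}, \eqref{eq:sampling}, and Step 3. For $C_4$ large enough,
\[
\E\phi(y_m)-\phi(x^\circ)\le\frac1{400}+\frac{CK^2\ell}m+\frac{C\lambda K^2\ell\log(em)}m\le\frac1{100}.
\]
Finally, $F_w(y)\le\phi(y_m)$ by Jensen's inequality. The lemma follows from \eqref{eq:comp} and \eqref{eq:levels}.
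\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fast}]
In the ideal algorithm $f(w)$ never increases, so its total decrease is at most $T$. A step accepted in Step 6 that decreases $f$ by $\delta$ has $\delta\ge1/25$ and length at most $\sqrt\delta\le5\delta$. Hence every epoch that becomes idle decreases $f$ by at least $\sqrt H/5$. Such epochs make up at most a fraction $1/500$ of all epochs. The expected fraction of epochs in which \eqref{eq:good} fails is at most $1/100$.

Now consider an iteration satisfying the assumptions of Lemma~\ref{l:inner}. A rejected trial point has $f(w)-F_w(y)<3/50$. So the iteration decreases $f$, in conditional expectation, by at least $\frac1{10}-\frac3{50}=\frac1{25}$. The expected number of such iterations is at most $25T$, out of at least $2500T$. The output of the ideal algorithm is therefore $1$-stationary with probability at least $0.97$.

Since $T\ge\sqrt H$, there are at most $6000T$ iterations. By Lemma~\ref{l:simul} and the accuracy of the tests, the implemented algorithm can be coupled to agree with the ideal one with probability at least $0.98$. The iterations use $C\ell^4\nu^2Tn^2K^2/\lambda+\poly$ samples. By Lemma~\ref{l:geom}, the $CT/\sqrt H$ shape computations use
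\[
C\nu^2Tn^3\lambda^3H^{-5/2}+\poly=C\nu^2Tn^3\lambda^{11/2}K^{-5/2}+\poly
\]
samples. Adding the two counts proves the theorem.
\end{proof}

\section{Concluding remarks and future work}\label{s:concl}

We have shown that non-smooth weakly convex optimization from independent noisy values costs $\Theta(n^2\sigma^2G^2\rho^3\Delta\,\eps^{-8})$ samples in dimension $n\ge(G/\eps)^{9/2}$, and that the power $9/2$ is sharp for large noise. Both sides of the threshold have the same explanation: the shape of a weakly convex function at height $H$ stays valid for about $\sqrt H$ units of descent.

Several questions remain. Below the threshold, the coefficient of $\nu^2T$ is at least of order $n^{22/9}$ in the range of Theorem~\ref{t:lower}, and at most $\tilde O(n^3)$. We conjecture that $22/9$ is the right exponent. The lower bound assumes $\rho\Delta\le G^2$ and $n\gtrsim T\log(n(1+\nu))$, and it would be useful to remove both conditions. Finally, the additive term in Theorem~\ref{t:fast} comes mainly from simulating Gibbs distributions very accurately, and we have made no attempt to reduce it.

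\appendix
\section{Appendix}

Here we prove Lemmas~\ref{l:geom} and~\ref{l:simul}, along with an auxiliary result on gradient estimates.

\begin{proof}[Proof of Lemma~\ref{l:geom}]
By the polar decomposition, it suffices to minimize $\cG$ over symmetric $A\succ0$. On this set $\cG$ is $1$-strongly convex in the variables $(b,\sqrt HA)$.

At the minimizer, the optimality condition in $b$ gives $\n b\le K/2$. The condition in $A$ reads
\[
\tfrac HnA^{-1}=\operatorname{sym}\E\big[\nabla F(b+AZ+a_0Z')Z^\top\big]+2HA,
\]
where $\operatorname{sym}$ denotes the symmetric part. Take the inner product with $A$. The first term on the right contributes a non-negative amount, because $\nabla F$ is monotone. So $\n A_F\le1$. The same equation then gives $\n{A^{-1}}\le\frac nH(K+2H+2)\le3n^2$.

We may therefore minimize over the convex set
\[
\{(b,A):\ \n b\le K,\ \n A_F\le1,\ A\succeq I/(3n^2)\}.
\]
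On this set, the terms of $\cG$ that do not involve $f$ are known and have gradients of norm at most $\poly$. For the remaining term, draw $Z$ and let $g$ be the estimator \eqref{eq:est} at the point $b+AZ$, with radius $a_0$ and an independent direction. Then $(g,\operatorname{sym}(gZ^\top))$ is an unbiased estimate of its gradient. In the variables $(b,\sqrt HA)$, the whole stochastic gradient has mean square at most
\[
\mathcal V=C(1+n/H)(nK^2+n^2\lambda^2\nu^2)+\poly\le Cn^3\lambda^2\nu^2/H+\poly .
\]
For a $1$-strongly convex objective, $N$ projected stochastic gradient steps with weighted averaging give an expected optimality gap of at most $2\mathcal V/(N+1)$~\cite{LSB}. Take $N=\lceil200\mathcal V\lambda/H\rceil$ and apply Markov's inequality.
\end{proof}

Given a point $x$, a symmetric matrix $E\succ0$, and a \emph{precision} $q>0$, an \emph{ideal call} returns $\nabla f_E(x)+q^{-1/2}E^{-1}Z$.

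\begin{lemma}\label{l:call}
If $q$, $\n E$, and $1/\delta$ are at most $\poly$, then an ideal call can be simulated up to total variation error $\delta$ with $2q\nu^2+\poly$ samples.
\end{lemma}

\begin{proof}
Take an integer $k\ge q\nu^2$, draw standard Gaussian vectors $Z_1,\dots,Z_k$, and form
\[
X=\frac1{2k}\sum_{i=1}^k\big(\tilde f(x+EZ_i)-\tilde f(x-EZ_i)\big)Z_i .
\]
Given the $Z_i$, the vector $X$ is Gaussian with covariance $\frac{\nu^2}{2k^2}\sum_iZ_iZ_i^\top$. Its conditional mean $\mu$ satisfies $\E\mu=E\nabla f_E(x)$ and $\E\n{\mu-\E\mu}^2\le Cn^2K^2\n E^2/k$.

Except with probability $Cn^2/k$, we have $\sum_iZ_iZ_i^\top\preceq2kI$. The conditional covariance is then known and at most $I/q$. Add Gaussian noise to make it equal to $I/q$, and multiply the result by $E^{-1}$. The total variation error is at most $Cn^2/k+\sqrt q\,\E\n{\mu-\E\mu}$. This is below $\delta$ for $k=q\nu^2+\poly$.
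\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:simul}]
By Lemma~\ref{l:call}, it suffices to implement \eqref{eq:inner}, up to a small error, with $\poly$ ideal calls of total precision $C\ell^4n^2K^2/\lambda$. Note that $a_0I\preceq D\preceq2I$, whether or not \eqref{eq:good} holds.

\emph{The gradient steps.} With $y'=(1-h)y+hb$, we have $\nabla\phi(y)=(1-h)[\nabla f_{hD}(y')+2(y'-w)]$. One ideal call with matrix $hD$ and precision $q=(1-h)^2\alpha^2m/(h\gamma)^2$ produces exactly the increment $\alpha\nabla\phi(y_t)+\xi_t$. The total precision of these calls is
\[
mq\le\frac{(\alpha m)^2}{h^2\gamma^2}\le C\ell^4n^2H^2\lambda=\frac{C\ell^4n^2K^2}\lambda .
\]

\emph{The samples from $\pi_\theta$.} We use the following result~\cite[Theorem 1]{VW}. Suppose that a potential $\Theta$ on $\R^n$ is $\mu$-strongly convex and has a $\Lambda$-Lipschitz gradient, and let $\eta\le\mu/(4\Lambda^2)$. After $k$ steps of the iteration $v^+=v-\eta\nabla\Theta(v)+\sqrt{2\eta}\,Z$, the relative entropy with respect to the density proportional to $e^{-\Theta}$ is at most
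\[
e^{-\mu\eta k}\,\KL_0+8\eta n\Lambda^2/\mu ,
\]
where $\KL_0$ is its initial value.

Apply this to $\Theta(v)=V(Dv)+\ip\theta{Dv}$. Here we may take $\mu=2na_0^2=2/\lambda^2$. Also $\Lambda\le\poly$, because $\n{\nabla^2f_{D/2}}\le2K/a_0$. Start from the Gaussian law obtained by deleting $f$ from $V$. The deleted term is $\poly$-Lipschitz, so the logarithmic Sobolev inequality for the target gives $\KL_0\le\poly$, uniformly in $\theta$. By Pinsker's inequality, any prescribed total variation error $1/\poly$ is reached with $\eta=1/\poly$ and $\eta k\le C\ell\lambda^2$.

The only unknown term of $\nabla\Theta(v)$ is $\frac nH\cdot\frac D2\nabla f_{D/2}\big(\frac{Dv+b}2\big)$. Evaluate it by an ideal call with matrix $D/2$ and precision $\eta n^2/(2H^2)$. The resulting error in $v^+$ has law exactly $\Nor(0,2\eta I)$, so it supplies the noise of the iteration. One sample thus needs total precision $C\ell\lambda^2n^2/H^2$. The $m$ samples need
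\[
C\ell^3\lambda^3K^2n^2/H^2=C\ell^3\lambda^5n^2\le C\ell^3n^2K^2/\lambda ,
\]
where we used $\lambda\le K^{1/3}$.
\end{proof}

\end{document}
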